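# On Maximal Subgroups of Free Idempotent Generated Semigroups over Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every group is known to be a maximal subgroup of the free idempotent generated semigroup over some semigroup $S$. We determine the varieties in which $S$ can be found. (1) A variety of semigroups yields all groups if and only if it contains one of four explicit finite semigroups. (2) For free regular idempotent generated semigroups there is a similar list of three. (3) A variety of bands yields all groups if and only if it properly contains the regular bands. (4) A variety either yields only free groups, or yields a central extension and an overgroup of every group. In each case finite semigroups suffice for finitely presented groups.

## 1. Introduction and summary of results

Let $E$ be the set of idempotents of a semigroup $S$. The *free idempotent generated semigroup* $\mathsf{IG}(E)$ has generators $E$, and a relation $e\cdot f=ef$ whenever $ef$ or $fe$ belongs to $\{e,f\}$. When $S$ is regular, the sandwich sets
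$$S(s,t)=\{h\in E: sht=st,\ ths=h\}\qquad(s,t\in E)$$
are non-empty. Adding the relations $sht=st$ for $h\in S(s,t)$ then gives the *free regular idempotent generated semigroup* $\mathsf{RIG}(E)$, which has the same maximal subgroups as $\mathsf{IG}(E)$ [3, Theorem 3.6]. We say that a group *arises from* $S$ if it is isomorphic to a maximal subgroup of $\mathsf{IG}(E)$.

The earliest results, such as [10], gave conditions for these groups to be free, and the first non-free example appeared in [3]. Gray and Ruškuc [8] then showed that every group arises from some semigroup, and every finitely presented group from a finite one. Gould and Yang [7] obtained every group from endomorphism monoids of free group acts. Dolinka and Ruškuc [6] showed that bands suffice, finite ones in the finitely presented case.

Dolinka [4] determined the band varieties that yield only free groups. They are those not containing the variety $\mathbf{RB}$ of *regular bands*, defined by $xyxzx=xyzx$. He asked which groups arise from $\mathbf{RB}$ and from each band variety above it [4, Problem 2], and obtained finite direct products of finitely generated free groups from regular bands [5].

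Here we decide, for every variety of semigroups, whether the theorems of Gray and Ruškuc hold inside it. Write $[a_1\dots a_n]$ for the map $m\mapsto a_m$, acting on the right, and put
$$
\begin{aligned}
R&=\{[12],[11],[22]\},\qquad L=R^{\rm op},\\
P&=\{[121],[122],[111],[222],[333]\},\\
C&=\{\alpha,\beta,\alpha\beta,[111],[222],[333]\},\qquad \alpha=[121],\ \beta=[133].
\end{aligned}
$$
Note that $\alpha\beta=[131]$ and $\beta\alpha=[111]$. As usual, $A_2=\{1,2\}^2\cup\{0\}$, where $(p,q)(r,s)$ is $0$ if $q=r=2$ and is $(p,s)$ otherwise. The monoid $A_2^1$ is $A_2$ with an identity adjoined. The band $L\times R$ generates $\mathbf{RB}$; see [11].

**Theorem 1.** *The following are equivalent for a variety of semigroups $\mathbf V$.*

1. *Every group arises from a member of $\mathbf V$.*
2. *Every finitely presented group arises from a finite member of $\mathbf V$.*
3. *Some group with finite non-trivial abelianisation arises from a member of $\mathbf V$.*
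4. *Some non-trivial finite group arises from a finite member of $\mathbf V$.*
5. *$\mathbf V$ contains one of*
$$P\times L,\qquad P^{\rm op}\times R,\qquad C\times C^{\rm op},\qquad A_2\times L\times R.$$

**Theorem 2.** *If only regular members of $\mathbf V$ are allowed, so that $\mathsf{IG}$ may be replaced by $\mathsf{RIG}$, then each of conditions 1–4 holds if and only if $\mathbf V$ contains one of*
$$P\times L,\qquad P^{\rm op}\times R,\qquad A_2^1.$$

**Theorem 3.** *A variety of bands satisfies the conditions of Theorem 1 if and only if it properly contains $\mathbf{RB}$. Every group arising from a regular band has torsion-free abelianisation.*

**Theorem 4.** *If a variety of semigroups does not contain $\mathbf{RB}$, then only free groups arise from its members. On the other hand, for every group $G$, some central extension of $G$ and some group containing $G$ arise from regular bands. These bands can be chosen finite if $G$ is finitely presented.*

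Neither list can be shortened (Section 9). Theorem 3 answers Dolinka's question for every band variety properly containing $\mathbf{RB}$, and shows that $\mathbf{RB}$ is exceptional. We do not determine the exact class of groups arising from $\mathbf{RB}$.

Section 3 proves the negative statements. Section 4 sets up the constructions, and shows that the band of [6] already handles $P\times L$. The remaining positive statements need four new constructions, given in Sections 5–8.

## 2. Preliminaries

For Green's relations see [9]. Most statements below have left–right duals, which we use freely.

### 2.1. Rows, columns and singular squares

Fix $S$ and $e\in E$, and let $H$ be the maximal subgroup of $\mathsf{IG}(E)$ containing $e$. Call the $\mathscr R$-classes in the $\mathscr D$-class of $e$ in $S$ *rows*, and the $\mathscr L$-classes *columns*. Join a row $i$ to a column $j$, written $i\sim j$, if $i\cap j$ contains an idempotent $e_{ij}$. Let $\Gamma$ be the component of this bipartite graph containing the edge $e$. Denote its rows by $I$, its columns by $J$, and neighbourhoods by $N(\cdot)$.

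For $s\in S$ and $x\in i$, let $si$ be the row of $sx$ if $sx\,\mathscr L\,x$, and let $si$ be undefined otherwise. Define $js$ dually. These are partial actions, with the following properties.

- **(A1)** $si\sim j$ if and only if $i\sim js$, where each side includes the assertion that it is defined.
- **(A2)** If $t\in E$, $ti=i$ and $i\sim j$, then $i\sim jt$.
- **(A3)** If $t\in E$ and $ti$ is defined, then some column fixed by $t$ is adjacent to both $i$ and $ti$. In particular, idempotents preserve $\Gamma$.
- **(A4)** $e_{ij}$ sends every row in $N(j)$ to $i$.

Indeed, by the Miller–Clifford theorem both sides of (A1) say that $y\,\mathscr R\,ysx\,\mathscr L\,x$ for $x\in i$, $y\in j$. The same theorem gives (A4). Property (A2) is a case of (A1). For (A3) take $jt$, where $j\sim ti$. Note also that $t\in E$ fixes a row exactly when it is a left identity for that row.

A *square* $(i,k;j,l)$ is a closed path $i,j,k,l$ in $\Gamma$, with $i,k\in I$. It is *degenerate* if $i=k$ or $j=l$. It is *singularised* by $t\in E$ if
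$$ti=i,\ tk=k,\ l=jt\quad\text{(left-right)},\qquad\text{or}\qquad jt=j,\ lt=l,\ k=ti\quad\text{(up-down)}.$$
We use the presentation of Gray and Ruškuc in its topological form.

**Proposition 2.1** ([8, Theorem 5]; [3] for regular $S$). *The group $H$ is the fundamental group of the complex obtained from $\Gamma$ by filling all singular squares. Thus it has generators $f_{ij}$ $(i\sim j)$, relations $f_{ij}=1$ along any chosen spanning tree, and for each singular square the relation*
$$f_{ij}^{-1}f_{il}=f_{kj}^{-1}f_{kl},\qquad\text{equivalently}\qquad f_{ij}f_{kj}^{-1}=f_{il}f_{kl}^{-1}.$$

Two vertices are *twins* if they have the same neighbourhood.

**Lemma 2.2.** *Let $\approx$ be the equivalence generated by some pairs of twins. Killing in $\pi_1(\Gamma)$ all squares with one of these pairs as opposite vertices gives the free group $\pi_1(\Gamma/{\approx})$.*

*Proof.* The simple graph $\Gamma/{\approx}$ is a retract of $\Gamma$, spanned by class representatives. The retraction kills the squares in question. Conversely, these squares allow us to replace the vertices of a closed path by their representatives, one at a time. ∎

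### 2.2. Varieties and acts

A right *$\Omega$-act* is a non-empty set $Y$ with a map $y\mapsto yt$ for each $t\in\Omega$. Let $\overline Y$ be the semigroup generated by these maps and all constant maps on $Y$. For left acts, maps are composed from right to left.

**Lemma 2.3.** *Suppose $R\in\mathbf V$. For each $\Omega$ there is a set $\Theta$ of pairs of words over $\Omega$ such that $\overline Y\in\mathbf V$ if and only if the two words of every pair act equally on $Y$. The words of a pair contain the same letters, with last occurrences in the same order.*

*Proof.* If $Y'$ is a subact or quotient of $Y$, then $\overline{Y'}$ is an image of a subsemigroup of $\overline Y$. Also $\overline{\prod Y_m}$ embeds in $\prod\overline{Y_m}$. By Birkhoff's theorem, the acts with $\overline Y\in\mathbf V$ are therefore defined by identities $yu=yv$ and $yu=zv$.

The two-point act on which all letters act identically excludes the second type. The two-point acts in which one letter acts as $[11]$, at most one other as $[22]$, and the rest identically, give the last assertion. ∎

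**Lemma 2.4.** *Let $S\in\mathbf V$. If the elements of $\Omega\subseteq E$ map a non-empty set of columns $Y\subseteq N(i)$ into itself, then $\overline Y\in\mathbf V$.*

*Proof.* By (A4), $\overline Y$ is an image of the subsemigroup generated by $\Omega$ and the $e_{ij}$ with $j\in Y$. ∎

The next lemma is a form of the familiar connection between $A_2$ and $E$-solid semigroups.

**Lemma 2.5.** *Let $S\in\mathbf V$.*

*(i) If $A_2\notin\mathbf V$, then $\Gamma$ is complete bipartite.*

*(ii) If $A_2^1\notin\mathbf V$, then two rows which are fixed by the same $t\in E$ and have a common neighbour are twins.*

*Proof.* (i) Take a path on four distinct vertices, with edges $d\,\mathscr R\,f\,\mathscr L\,g$, and put $x=dg\in fSf$. If $x^n=f$ for some $n\ge1$, then $h=(gd)^n$ satisfies $hg=g$, $dh=d$ and $h^2=gh=hd=h$. So $h$ is an edge joining the ends of the path.

Suppose there is no such $n$. The semigroup $\langle d,f,g\rangle$ consists of the elements $px^nq$ with $p\in\{f,g\}$, $q\in\{f,d\}$ and $n\geq0$, where $x^0=f$. Those with $n\ge1$ form an ideal. Since $f(px^nq)f=x^n$, this ideal misses the four distinct elements $f,d,g,gd$. The Rees quotient is $A_2$, a contradiction. Hence every path of length three closes up, which proves (i).

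(ii) If $t$ fixes all four vertices of the path, it is an identity for $d,f,g$, and the same argument produces $A_2^1$. So such paths close up. Now let $i,k$ be fixed by $t$, with common neighbour $j$, and let $l\sim i$. By (A2), $k\sim jt\sim i\sim lt$. Hence $k\sim lt$, and $k\sim l$ by (A1). ∎

## 3. Singular squares and homomorphisms onto $\mathbb Z$

Throughout this section $S\in\mathbf V$. We show that, in the absence of the listed semigroups, $H$ maps onto $\mathbb Z$ whenever
$$H^{\rm ab}\neq1,\qquad\text{or}\qquad H\ne1\text{ and }S\text{ is finite}.\tag{$*$}$$

### 3.1. The free case

**Proposition 3.1.** *If $\mathbf V$ does not contain $\mathbf{RB}$, then $H$ is free.*

*Proof.* By duality assume $R\notin\mathbf V$. Suppose distinct columns $j,l$ fixed by $t\in E$ have a common neighbour $i$. Then $ti$ is also a common neighbour, and $\{t,e_{ti,j},e_{ti,l}\}\cong R$. So this cannot happen, and all up-down squares are degenerate.

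Let $i,k$ be rows fixed by $t$, with common neighbour $j$. For any $l\sim i$, the fixed columns $lt$ and $jt$ are adjacent to $i$, hence equal. By (A1), $k\sim l$. So $i,k$ are twins, and $(i,k;l,jt)$ is singular for every $l\in N(i)$. Thus every square on the rows $i,k$ is trivial in $H$, and Lemma 2.2 applies. ∎

### 3.2. Markings

Let a set $\Omega$ act by idempotent maps on the left of a non-empty set $a$ and on the right of a non-empty set $b$. Let $G(a,b,\Omega)$ be the fundamental group of the complete bipartite graph on $a\cup b$, with the squares singularised by $\Omega$ filled. Let $\theta$ be the join of the two congruences on $\Omega^+$ given by equal action on $a$ and by equal action on $b$.

Given $\varphi:a\to\mathbb Z$ and $\psi:b\to\mathbb Z$, call $t\in\Omega$

- *active* if $\varphi(ti)=\varphi(i)$ and $\psi(jt)=\psi(j)$ for all $i\in a$, $j\in b$;
- *inert* if $\varphi$ is constant on $ta$ and $\psi$ is constant on $bt$.

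The pair $(\varphi,\psi)$ is a *marking* if both functions are non-constant and each $t\in\Omega$ is active or inert.

**Lemma 3.2.** *Suppose $st\mathrel\theta ts$ for all $s,t\in\Omega$, and put $G=G(a,b,\Omega)$. Then $G^{\rm ab}$ is torsion-free.*

*Moreover, suppose that a square is non-trivial in $G^{\rm ab}$, or that it is non-trivial in $G$ and $\Omega$ is finite. Then there is a marking for which every element of $\Omega$ fixing its four vertices is active.*

*Proof.* For $\Sigma\subseteq\Omega$, let $a_\Sigma$ be the quotient of $a$ by the equivalence generated by the pairs
$$(i,ti)\quad(t\in\Sigma),\qquad (ti,tk)\quad(t\notin\Sigma).\tag{1}$$
Define $b_\Sigma$ dually. Let $\Omega_0$ consist of the elements fixing the vertices of the given square. For the second assertion it suffices to find $\Sigma\supseteq\Omega_0$ with $|a_\Sigma|,|b_\Sigma|\ge2$, since any non-constant functions on these quotients give the marking.

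*The abelianisation.* Write $Z_0(a)$ for the free abelian group of integer combinations of elements of $a$ with coefficient sum zero. The first homology of the complete bipartite graph is $Z_0(a)\otimes Z_0(b)$, and the square $(i,k;j,l)$ represents $(i-k)\otimes(j-l)$. The squares singularised by $t$ span the same subgroup as the elements $tv\otimes(w-wt)$ and $(v-tv)\otimes wt$. Therefore
$$A:=G^{\rm ab}=\bigl(Z_0(a)\otimes Z_0(b)\bigr)\big/\langle\, tv\otimes w-v\otimes wt\,\rangle .$$
In $A$ we have $uv\otimes w=u'v\otimes w$ whenever the words $u,u'$ act equally on $a$ or on $b$, and hence whenever $u\mathrel\theta u'$. In particular $stv\otimes w=tsv\otimes w$. It follows that the rules $v\otimes w\mapsto tv\otimes w$ define commuting idempotent endomorphisms $t$ of $A$. Put
$$K_\Sigma=\sum_{t\in\Sigma}(1-t)A+\sum_{t\notin\Sigma}tA.$$
Factoring out $K_\Sigma$ amounts to making each $t\in\Sigma$ act as $1$, and each other $t$ as $0$, on both tensor factors. So
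$$A/K_\Sigma\cong Z_0(a_\Sigma)\otimes Z_0(b_\Sigma),\tag{2}$$
which is free abelian.

Let $0\ne c\in A$. For finite $F\subseteq\Omega$ put
$$\varepsilon_{F,\Sigma}=\prod_{t\in F\cap\Sigma}t\prod_{t\in F\setminus\Sigma}(1-t).$$
These operators sum to $1$ as $\Sigma$ ranges over the subsets of $F$. Hence the closed sets $\{\Sigma:\varepsilon_{F,\Sigma}c\ne0\}\subseteq 2^\Omega$ are non-empty, and they shrink as $F$ grows. By compactness, some $\Sigma$ lies in all of them. Every element of $K_\Sigma$ is annihilated by some $\varepsilon_{F,\Sigma}$, so $c\notin K_\Sigma$.

By (2), $c$ has infinite order and $|a_\Sigma|,|b_\Sigma|\ge2$. If $c$ is the class of the given square, then $(1-t)c=0$ for $t\in\Omega_0$, and so $\Omega_0\subseteq\Sigma$.

*Finite $\Omega$.* For $x=(i,k)\in a^2$ and $y=(j,l)\in b^2$, write $x\perp y$ if $(i,k;j,l)$ is trivial in $G$. Moving vertices across singular squares gives
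$$tx\perp y\iff tx\perp yt\iff x\perp yt.$$
As above, it follows that the truth of $ux\perp y$ depends only on $x$, $y$ and the set of letters of $u$.

Choose $\Sigma\supseteq\Omega_0$ maximal such that $ux\perp y$ fails for some $x,y$, where $u$ is a word with set of letters $\Sigma$. This is possible, because $\Omega_0$ has this property. For this $y$, the set $\{x':ux'\perp y\}$ is an equivalence on $a$, and it is not universal. It contains the pairs (1) of the first kind, since $u$ may be replaced by $ut$. It contains those of the second kind by maximality. Thus $|a_\Sigma|\ge2$, and dually $|b_\Sigma|\ge2$. ∎

Markings will be used as follows. Given $\varphi:I\to\mathbb Z$ and $\psi:J\to\mathbb Z$, assign the value $\varphi(i)\psi(j)$ to the edge directed from $i$ to $j$. Signed summation along paths gives a homomorphism $\pi_1(\Gamma)\to\mathbb Z$, whose value on $(i,k;j,l)$ is
$$(\varphi(i)-\varphi(k))(\psi(j)-\psi(l)).\tag{3}$$
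If (3) vanishes on all singular squares, but not on all squares, then $H$ maps onto $\mathbb Z$.

### 3.3. Arbitrary semigroups

**Proposition 3.3.** *Suppose that $\mathbf V$ contains $\mathbf{RB}$, but none of the four semigroups in Theorem 1. Then $H^{\rm ab}$ is torsion-free, and $(*)$ implies that $H$ maps onto $\mathbb Z$.*

*Proof.* The variety contains none of $A_2,P,P^{\rm op}$, and does not contain both $C$ and $C^{\rm op}$. By Lemma 2.5, $\Gamma$ is complete. By (A1), an idempotent defined on one vertex is then defined on all. If $\Omega$ is the set of these idempotents, then $H=G(I,J,\Omega)$. For a marking, (3) vanishes on singular squares but not on all squares. So it suffices to verify the hypothesis of Lemma 3.2.

Take distinct $s,t\in\Omega$. Let $M$ be the semigroup of alternating words in $s,t$, with presentation $\langle s,t\mid s^2=s,\ t^2=t\rangle$. Let $\lambda$ and $\mu$ be the congruences of equal action on $I$ and on $J$ respectively, and put $M'=M/(\lambda\vee\mu)$. We must show that $st=ts$ in $M'$. Lemmas 2.3 and 2.4 give the following test.

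> Let $s,t$ act on the right of $Y$ by idempotent maps. If any two $\mu$-related words with the same set of letters act equally on $Y$, then $\overline Y\in\mathbf V$.

If $\mu$-related words always had the same first letter, the test with $s=[121]$, $t=[122]$ would give $P\in\mathbf V$. So two words with different first letters have a common value $z\in M'$, and $sz=tz=z$. Dually, some $z'\in M'$ satisfies $z's=z't=z'$. Then $z=z'z=z'$ is a zero of $M'$. Every sufficiently long alternating word contains a word for $z$, and so is zero.

Suppose that $st\ne ts$ in $M'$. One of them, say $st$, is non-zero. Suppose $st$ equals a different alternating word $w$ in $M'$. Either $w\in\{s,t\}$ and $st=(st)^2$, or $w$ has length at least three and $st=swt=(st)^n$ with $n\ge2$. Both force $st$ to be zero. Hence $\{st\}$ is a class of both $\lambda$ and $\mu$.

Now apply the test with $s=\alpha$, $t=\beta$. All alternating words of length at least two, other than $st$, act as $[111]$. So $C\in\mathbf V$. The dual test with $s=\beta$, $t=\alpha$ gives $C^{\rm op}\in\mathbf V$, a contradiction. ∎

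### 3.4. Regular semigroups

In this subsection $S$ is regular, and $\mathbf V$ contains none of $P,P^{\rm op},A_2^1$.

A *block* is a pair $(a,b)$ of adjacent twin classes, with $a\subseteq I$ and $b\subseteq J$. Let $E(a,b)$ be the set of idempotents fixing some row in $a$ and some column in $b$. By (A2) and Lemma 2.5(ii), every $t\in E(a,b)$ maps $N(b)$ into $a$, and $N(a)$ into $b$. Also, a left-right square singularised by $t$ has both rows in $ta$, for some block $(a,b)$ with $t\in E(a,b)$.

**Lemma 3.4.** *If $(a,b)$ is a block, $s\in E(a',b)$ and $t\in E(a,b')$, then $S(s,t)\subseteq E(a,b)$.*

*Proof.* Let $h\in S(s,t)$, so that $th=h=hs$, and let $i\in a$ be fixed by $t$. Since $shi=shti=sti=si$ is defined, so is $hi$. By (A3), some column $l$ fixed by $h$ is adjacent to $i$ and $hi$. Now $s$ fixes $l$ and $t$ fixes $hi$, so Lemma 2.5(ii) gives $l\in b$ and $hi\in a$. ∎

**Lemma 3.5.** *For $s\in E(a,b)$ and $t\in E(a,b')$ there are $h,g\in E(a,b)$ with*
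$$st=sht,\qquad ts=tg,\qquad sg=g,\qquad sti=shi\ \ (i\in a),\qquad jts=jg\ \ (j\in N(a)).$$

*Proof.* If two $\mathscr L$-related idempotents $p,q$ map $N(a)$ into itself, then they agree there. Otherwise $jp\neq jq$ for some $j$, and Lemma 2.4 applied to $\{jp,jq,j\}$ gives $P\in\mathbf V$. Similarly, $\mathscr R$-related idempotents mapping $a$ into itself agree on $a$.

Choose $h\in S(s,t)\subseteq E(a,b)$. The idempotents $ht$ and $h$ are $\mathscr R$-related, so $sti=shti=shi$ for $i\in a$.

Choose $h'\in S(t,s)\subseteq E(a,b')$ and put $g=h's$. This is an idempotent with $sg=g$ and $tg=ts$. It maps $a$ into $a$ and $b$ into $b$, so $g\in E(a,b)$. The idempotents $th'$ and $h'$ are $\mathscr L$-related, so $jts=jth's=jg$ for $j\in N(a)$. ∎

In particular $jsts=jsg=jg=jts$. Together with its dual, this gives
$$stsi=sti,\qquad jsts=jts\qquad(s,t\in E(a,b),\ i\in a,\ j\in b).\tag{4}$$
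Thus Lemma 3.2 applies to every block, with $\Omega=E(a,b)$. We next carry markings from a block to its neighbours.

**Lemma 3.6.** *Let $(\varphi,\psi)$ be a marking of $(a,b)$ with an active element $s$. Extend $\psi$ to $N(a)$ by $\psi(j)=\psi(js)$. Let $(a,b')$ be any block, possibly $(a,b)$ itself.*

*(i) Each $t\in E(a,b')$ is either inert on $(a,b')$, or satisfies $\varphi(ti)=\varphi(i)$ on $a$ and $\psi(jt)=\psi(j)$ on all of $N(a)$. In the latter case $\psi$ is non-constant on $b'$.*

*(ii) If all elements of $E(a,b')$ are inert, then $\psi$ is constant on $b't$ for every block $(a',b')$ and every $t\in E(a',b')$.*

*Proof.* (i) With $h,g$ as in Lemma 3.5, for $i\in a$ and $j\in N(a)$ we have
$$\varphi(ti)=\varphi(sti)=\varphi(hi),\qquad \psi(jt)=\psi(jts)=\psi((js)g).$$
If $h,g$ are both inert, then $t$ is inert. If both are active, the second alternative holds, and $\psi$ is non-constant on $bt\subseteq b'$.

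If only $h$ were active, then $\varphi(i)=\varphi(tsi)=\varphi(tgi)=\varphi(gi)$ would be constant on $a$. If only $g$ were active, then $\psi(j)=\psi(jst)=\psi(jsht)=\psi(jsh)$ would be constant on $b$. So neither mixed case occurs.

(ii) Choose $h\in S(t,s)\subseteq E(a,b')$. For $j\in b'$, the value $\psi(jt)=\psi(jts)=\psi(jths)=\psi(jth)$ is independent of $j$. ∎

**Proposition 3.7.** *Under the hypotheses of this subsection, $(*)$ implies that $H$ maps onto $\mathbb Z$.*

*Proof.* Call a square *local* if its rows lie in $ta$ and its columns in $bt$, for some block $(a,b)$ and some $t\in E(a,b)$. Any square $(i,k;j,l)$ with $i,k\in ta$ is homotopic, across singular squares, to the local square $(i,k;jt,lt)$. The dual also holds. By Lemma 2.2, killing the local squares in $H$ therefore leaves a free group. If this is non-trivial, we are done.

Otherwise the local squares normally generate $H$. Moreover the graph $T$ of twin classes is a tree, because $\pi_1(T)$ is a quotient of that free group. The edges of $T$ are the blocks. By $(*)$, some local square is non-trivial in $H^{\rm ab}$, or is non-trivial in $H$ with $S$ finite. Lemma 3.2 gives a marking of its block $(a_0,b_0)$ with an active element.

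Call a block *live* once it carries a marking with an active element. Work outwards in $T$ from $(a_0,b_0)$, treating each end of each live block once. Treating an end $a$ means extending $\psi$ to $N(a)$ by Lemma 3.6, and treating an end $b$ is dual. Each newly reached block is either live or has only inert elements. Since $T$ is a tree, no conflicting values are assigned. Set $\varphi$ and $\psi$ equal to zero on all classes never reached.

We claim that, for every block $(a,b)$, each $t\in E(a,b)$ is either inert or satisfies
$$\varphi(ti)=\varphi(i)\quad(i\in N(b)),\qquad \psi(jt)=\psi(j)\quad(j\in N(a)).$$
For a live block this follows from Lemma 3.6(i) at its two ends. Any other block with a treated end has only inert elements. Finally, consider a block with no treated end. The function on its end farther from $(a_0,b_0)$ is zero. Its nearer end either also carries zero, or was reached through a block with only inert elements, in which case Lemma 3.6(ii) applies. So again all its elements are inert.

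By the claim, (3) vanishes on all singular squares. It is non-zero on some square in $(a_0,b_0)$. ∎

We can now prove half of Theorems 1 and 2. Clearly condition 1 implies 3, and 2 implies 4. A group as in 3 or 4 satisfies $(*)$ and does not map onto $\mathbb Z$. By Propositions 3.1, 3.3 and 3.7, $\mathbf V$ then contains a semigroup from the relevant list. It remains to establish conditions 1 and 2 in each listed case.

## 4. Outline of the method

### The environment semigroup

We extend the setting of [8, Section 4] from rectangular bands to arbitrary connected bipartite graphs. Given such a graph $\Gamma$ on $I\cup J$, let $\Lambda(\Gamma)$ be the semigroup of all pairs, consisting of a partial map on the left of $I$ and one on the right of $J$, which satisfy (A1). Its zero is the pair of empty maps.

For $i\in I$ and $j\in J$, let $\rho_{ij}$ send the rows in $N(j)$ to $i$ and the columns in $N(i)$ to $j$, and be undefined elsewhere. By (A1),
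$$s\rho_{ij}=\rho_{si,j},\qquad \rho_{ij}s=\rho_{i,js},$$
where an undefined index gives $0$. So $D=\{\rho_{ij}\}$ together with $0$ is a completely $0$-simple ideal.

Whenever $D\subseteq S\le\Lambda(\Gamma)$, the graph and actions attached to $D$ in Section 2.1 are the given ones. We always compute $H$ at an idempotent of $D$. Idempotents in $D\cup\{0\}$ singularise no non-degenerate squares. If $\Gamma$ is complete and $S$ is generated by $D$ and a set $\Omega$ of pairs of total maps, then $S$ embeds in $\overline I\times\overline J$. Membership of a variety can then be checked by Lemma 2.3.

### The presentation

Every group $G$ has a presentation on a non-empty set $Y$ with relations of the form $bc=d$, where $b,c,d\in Y$. It can be taken finite if $G$ is finitely presented [8, Section 5]. Take three copies $X_p=\{y_p:y\in Y\}$, put $X=X_1\cup X_2\cup X_3$, and let $Q$ consist of the relators
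$$y_1y_2,\quad y_2y_3\quad(y\in Y),\qquad c_1d_2b_3\quad(bc=d\text{ a relation}).$$
Then $G=\langle X\mid Q\rangle$, with $y_1=y_3=y$ and $y_2=y^{-1}$. Each $r\in Q$ has the form $r^{(1)}r^{(2)}r^{(3)}$, where $r^{(p)}$ is a letter of $X_p$ or is empty. In Sections 5 and 6 the indices $p\in\{1,2,3\}$ are read modulo 3.

### Bands

Dolinka and Ruškuc [6, Theorem 1 and Section 3] obtain $G$ from a band $D\cup\Omega$, which is finite if $G$ is finitely presented. In their band $\Gamma$ is complete, and the elements of $\Omega$ have a common kernel on $I$ and a common image on $J$. So every non-empty word over $\Omega$ acts on both sides as its first letter does.

Suppose $P\times L\in\mathbf V$. Then $R\in\mathbf V$, since $R$ embeds in $P$. For left acts, the words of each pair in Lemma 2.3 have the same first letter. This also holds for right acts, as we see by letting each letter act as $[121]$ or $[122]$. Hence the band lies in $\mathbf V$. This settles $P\times L$, and dually $P^{\rm op}\times R$, in Theorems 1 and 2.

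*Proof of Theorem 3.* Substituting $x=[121]$, $y=[333]$, $z=[122]$ shows that $P\notin\mathbf{RB}$, and dually $P^{\rm op}\notin\mathbf{RB}$. As $C$ and $A_2$ are not bands, Proposition 3.3 applies to $\mathbf{RB}$. In view of Proposition 3.1, it remains to show that a band variety containing neither $P$ nor $P^{\rm op}$ lies in $\mathbf{RB}$.

Take $x,y,z$ in one of its members. The $\mathscr D$-class of $xyz$ is a rectangular band, so it is a single block $(I,J)$, and $x,y,z\in E(I,J)$. By (4), the elements $xyxzx$ and $xyzx$ of this class act equally on $I$ and on $J$. They are therefore equal. ∎

## 5. First construction

Suppose $C\times C^{\rm op}\in\mathbf V$. Then $L,R\in\mathbf V$, since $R$ embeds in $C$. Let $\Gamma$ be complete, with
$$I=\{1,2,3,1',2',3'\},\qquad J=\{0\}\cup X\cup Q.$$
An empty $r^{(p)}$ is read as the column $0$. Define idempotents $\sigma,\tau_1,\tau_2,\tau_3$ as follows.

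| | on rows | on columns |
|---|---|---|
| $\sigma$ | $p\mapsto p$ and $p'\mapsto p+1$, for all $p$ | fixes $Q$; all else $\mapsto0$ |
| $\tau_p$ | fixes $p'$; all else $\mapsto p$ | fixes $X_p$; $r\mapsto r^{(p)}$ for $r\in Q$; all else $\mapsto 0$ |

Let $S$ be generated by these and $D$. For $q\neq p$ we have $\tau_p\sigma=\tau_p\tau_q=\rho_{p0}$. Hence a word in the four idempotents either lies in some $\sigma^*\tau_p^*$, or has value $\rho_{p0}$, where $\tau_p$ is its first letter other than $\sigma$. The elements $\sigma\tau_p$ are not idempotent, so $S$ has no further idempotents outside $D$.

**The variety.** Let $(u,v)$ be a pair from Lemma 2.3 for right acts. The words $u,v$ have the same letters. Let $\sigma,\tau_p$ act as $\alpha,\beta$, and the other letters as $[111]$. This shows that $u\in\sigma^+\tau_p^+$ if and only if $v\in\sigma^+\tau_p^+$. So $u,v$ act equally on $J$.

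For left acts the same argument applies with $\alpha,\beta$ interchanged. In addition $u,v$ then have the same order of first occurrences, so they act equally on $I$. Thus $S\in\mathbf V$.

**The group.** Use the tree relations $f_{i0}=f_{1j}=1$. The up-down squares of $\tau_p$ say precisely that $f_{ix}=1$ for $x\in X_p$ and $i\ne p'$. Rename $f_{p'x}^{-1}$ as $x$. The up-down squares of $\sigma$ say that $f_{p'r}=f_{p+1,r}$ for $r\in Q$.

Left-right squares on the columns $x,0$ now give trivial relations. The only other non-degenerate singular squares are $(p,p';r,r^{(p)})$, which give
$$f_{pr}f_{p+1,r}^{-1}=r^{(p)}\qquad(r\in Q,\ p=1,2,3).\tag{5}$$
As $f_{1r}=1$, two of these relations eliminate $f_{2r}$ and $f_{3r}$. The third becomes $r=1$. So $H\cong G$, and $S$ is finite when the presentation is.

## 6. Second construction

Suppose $A_2\times L\times R\in\mathbf V$. Here and in Section 7 we use two standard facts about identities; the second goes back to Trahtman.

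- The two sides of an identity of $L\times R$ have the same letters, with the same orders of first and of last occurrences.
- The two sides of an identity of $A_2$ have the same factors of length two.

To see the second, assign to each letter the pair whose first entry is $2$ only for the letter $y$, and whose second entry is $2$ only for the letter $x$. A word then has value $0$ exactly when it contains $xy$.

To prove $S\in\mathbf V$, it is enough to take words $u,v$ over the alphabet $S$ for which $u=v$ is an identity of $\mathbf V$, and show that they have the same value.

Let $I$ and $J$ be the disjoint unions of the sets
$$I_0=\{1,2,3\},\quad I_p=\{p',p''\};\qquad J_0=\{0\}\cup Q,\quad J_p=\{0_p\}\cup X_p\qquad(p=1,2,3).$$
The edges of $\Gamma$ are the pairs in $I\times J_0$ and in the sets $I_p\times J_p$. An empty $r^{(p)}$ is now read as $0_p$. Define the following idempotents of $\Lambda(\Gamma)$, undefined where no value is given.

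| | on rows | on columns |
|---|---|---|
| $\sigma$ | fixes $I_0$; $p'\mapsto p$ and $p''\mapsto p+1$, for all $p$ | fixes $J_0$ |
| $\tau_p$ | fixes $I_p$ | fixes $J_p$; $0\mapsto0_p$; $r\mapsto r^{(p)}$ for $r\in Q$ |

For $q\ne p$ we have $\tau_p\sigma=\tau_p\tau_q=0$. So
$$S=D\cup\{0,\sigma\}\cup\{\tau_p,\sigma\tau_p:p=1,2,3\}$$
is a semigroup, and $(\sigma\tau_p)^2=0$.

**The variety.** On rows, each non-zero element has its image inside one of $I_0,\dots,I_3$, and its domain is a union of these sets. So a product of non-zero elements is zero exactly when two consecutive factors have product zero. Hence $u$ has value zero if and only if $v$ does.

A non-zero product with no factor in $D$ is determined by its set of factors. It is $\sigma$ or $\tau_p$ if that is the only factor, and otherwise it is $\sigma\tau_p$ for the unique index $p$ occurring.

Any other non-zero product is some $\rho_{ij}$. The row $i$ is determined by the first factor from $D$ and the set of factors preceding it, hence by the order of first occurrences. The column $j$ is determined dually. Thus $S\in\mathbf V$.

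**The group.** Use the spanning tree with edges $(i,0)$ for $i\in I$, $(1,r)$ for $r\in Q$, and $(p',j)$ for $j\in J_p$. For $x\in X_p$ rename $f_{p''x}^{-1}$ as $x$.

The non-degenerate squares of $\sigma$ are up-down, and give $f_{p'r}=f_{pr}$ and $f_{p''r}=f_{p+1,r}$. Those of $\tau_p$ are left-right, and give $f_{p''0_p}=1$ and $f_{p'r}f_{p''r}^{-1}=r^{(p)}$. We arrive again at (5), so $H\cong G$. Since $S$ is finite when the presentation is, Theorem 1 is proved. ∎

## 7. Third construction

Suppose $A_2^1\in\mathbf V$. We need a regular semigroup in $\mathbf V$. Write $G=\pi_1(\Delta)$, where $\Delta$ is a connected simplicial complex of dimension at most two, finite if $G$ is finitely presented. Let $I$ and $J$ be copies of its set of non-empty simplices, with $i\sim j$ if and only if $j\subseteq i$.

For each edge $a$ of each triangle $b$, define an idempotent $\tau_{ab}$ by
$$\tau_{ab}\,i=\begin{cases}b&\text{if }i=b,\\ a&\text{if }a\subseteq i\ne b,\end{cases}\qquad\quad j\,\tau_{ab}=\begin{cases}a&\text{if }j\subseteq a,\\ b&\text{if }j\subseteq b,\ j\not\subseteq a.\end{cases}$$
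It satisfies (A1), since both sides say that $j\subseteq a\subseteq i$ or $j\subseteq b=i$. For $(a,b)\neq(c,d)$, the definitions give
$$\tau_{ab}\tau_{cd}=\begin{cases}0&\text{if }a\not\subseteq d,\\ \rho_{aa}&\text{if }a=c,\\ \rho_{\tau_{ab}d,\;d}&\text{otherwise.}\end{cases}$$
So $S=D\cup\{0\}\cup\{\tau_{ab}\}$ is a semigroup. It is regular, since it consists of a completely $0$-simple ideal and some idempotents.

**The group.** Contracting the edges $(i,i)$ of $\Gamma$ gives the $1$-skeleton of the barycentric subdivision of $\Delta$. The non-degenerate singular squares are $(a,b;j,a)$, where $j$ is a vertex of the edge $a$ of the triangle $b$. After contraction they become exactly the triangles of the subdivision. Hence $H\cong G$.

**The variety.** We first show that, for $\tau=\tau_{ab}$ and $p,q\in S$,
$$p\tau\ne0,\quad \tau q\ne0,\quad pq\ne0\quad\Longrightarrow\quad p\tau q\ne0.\tag{6}$$
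Let $i$ be the largest simplex in the row image of $q$, and $j$ the smallest in the column image of $p$. By (A1), $p$ is defined on exactly the rows containing $j$. The hypotheses of (6) give $j\subseteq b$, $a\subseteq i$ and $j\subseteq i$. So $j\subseteq i\cap b=\tau i$, which proves (6).

Next, a word over $S\setminus\{0\}$ with value zero has a factor of one of two kinds:

- $pq$, with $pq=0$;
- $p\tau^nq$, with $\tau=\tau_{ab}$, $n\geq1$, $p,q\ne\tau$, $p\tau\ne0\ne\tau q$ and $p\tau q=0$.

To see this, suppose there is no such factor. Collapse the powers of each $\tau_{ab}$, obtaining a word $p_1\cdots p_m$. All products of two consecutive letters lie in $D$. So do all products of three; when the middle letter is in $D$ this is automatic. By induction on $k\geq 2$, the product $p_1\cdots p_k$ lies in $D$, in the same column as $p_{k-1}p_k$. So the word is non-zero.

Now let $u=v$ be an identity of $A_2^1$ over the alphabet $S$, and suppose that $u$ has value zero. If $u$ contains the letter $0$, or a factor of the first kind, then so does $v$. If $u$ has a factor of the second kind, then $pq=0$ by (6). Deleting $\tau$ from $u=v$ leaves an identity of $A_2$. So $v$ has a factor $p\tau^kq$ with $k\ge0$, and this has value zero. By symmetry, $u$ and $v$ are zero together.

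Suppose they are non-zero. If only one letter occurs, both have that letter as their value. Otherwise their values lie in $D$. The row of the value is that of the first letter if this is in $D$, and otherwise is that of the product of the first two distinct letters. The column is determined dually. As $L$ and $R$ embed in $A_2^1$, the two values agree.

Thus $S\in\mathbf V$, and Theorem 2 is proved. ∎

## 8. Fourth construction

For a word $w$ and a set of letters $Z$, let $w|_Z$ be the word obtained by deleting all letters outside $Z$.

**Proposition 8.1.** *Let $U\supseteq X$ be a suffix-closed set of words over $X$, none of which has a repeated letter. For each $x\in X$ let $Z_x\subseteq X\setminus\{x\}$. Then the group*
$$\langle X\mid [x,u|_{Z_x}]=1\ \ (x\in X,\ xu\in U)\rangle\tag{7}$$
*arises from a regular band, which is finite if $X$ is.*

*Proof.* Let $\Gamma$ be complete, with $I=U$ and with $J$ the set of subsets of $X$. For $xu\in U$ and $Z\in\{\varnothing,Z_x\}$, define $\tau(x,u,Z)$ as follows. It sends a row $w$ to $xu$ if $x$ occurs in $w$, and to $u$ otherwise. It sends a column $W$ to $Z\cup\{x\}$ if $x\in W$, and to $Z$ otherwise.

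We have $\tau(x,u,Z)\tau(x,u',Z')=\tau(x,u,Z')$, while the product of two such elements with different letters $x$ lies in $D$. So together with $D$ they form a band. The row maps satisfy $sts=st$ and the column maps satisfy $sts=ts$. Hence the band is regular.

Use the tree relations $f_{\epsilon,W}=f_{w,\varnothing}=1$, where $\epsilon$ is the empty word. The singular squares say that

(a) $f_{xu,W}f_{u,W}^{-1}$ depends, as $W$ varies, only on whether $x\in W$;

(b) $f_{w,Z}^{-1}f_{w,Z\cup\{x\}}$ depends, as $w$ varies, only on whether $x$ occurs in $w$.

Rename $f_{x,\{x\}}$ as $x$. By (b) with $Z=\varnothing$, we have $f_{w,\{x\}}=w|_{\{x\}}$. Then (a) and induction on length give $f_{w,W}=w|_W$. After this substitution, the relations used so far hold identically.

There remains (b) with $Z=Z_x$. The expression there is $1$ if $x$ does not occur in $w$, and is $(u|_Z)^{-1}x\,(u|_Z)$ if $w=w'xu$. For $w=x$ it equals $x$. So the remaining relations are exactly those of (7). ∎

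*Proof of Theorem 4.* The first assertion is Proposition 3.1. For the rest, take $G=\langle X\mid Q\rangle$ as in Section 4. Let $U$ consist of all suffixes of the following words:

- the letters and the relators;
- the words $xr$, where $r\in Q$ and $x\in X_1\cup X_3$ does not occur in $r$;
- the words $z_2y_1y_2$, where $y,z\in Y$ are distinct.

Put $Z_x=X\setminus\{x\}$ for $x\in X_1\cup X_3$, and $Z_x=(X_1\cup X_2)\setminus\{x\}$ for $x\in X_2$.

The non-trivial relations of (7) now say two things. Each $r\in Q$ commutes with all of $X_1$ and with the letters of $X_3$ not occurring in it. Each $y_1y_2$ commutes with $z_2$ for $z\ne y$. These relations hold in $G$. So the resulting group $H$ maps onto $G$, with kernel normally generated by $Q$.

If a word commutes with all generators except possibly one, which occurs in it exactly once, then it is central. This shows first that each $y_1y_2$ is central in $H$. Consequently each $r\in Q$ commutes with $X_2$ as well as $X_1$, and the same observation shows that $r$ is central. So $H$ is a central extension of $G$.

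Finally, every group embeds in an acyclic group [1], and every finitely presented group embeds in a finitely presented acyclic group [2]. Apply the construction to such a group $K\ge G$. Since $H_1(K;\mathbb Z)=H_2(K;\mathbb Z)=0$, every central extension of $K$ splits, and so contains $G$. ∎

## 9. Concluding remarks

The varieties generated by the semigroups in either list are pairwise incomparable. The first two consist of bands, and the others do not. For the remaining comparisons, let $w$ be a word in $x,y,z$ that ends in $z$ and contains all nine factors of length two.

- The identity $wxyxy=wyxyxy$ holds in $P^{\rm op}$, $C$, $C^{\rm op}$ and $A_2^1$. It fails in $P$ at $x=[121]$, $y=[122]$, $z=[333]$. Its dual separates $P^{\rm op}$.
- The identity $wxy=wyxy$ holds in $A_2^1$. It fails in $C$ at $x=\alpha$, $y=\beta$, $z=[222]$.
- The identity $(xy)^2x^2(xy)^2=(xy)^2$ holds in $C$ and $C^{\rm op}$. It fails in $A_2$ at $x=(2,2)$, $y=(1,1)$.

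So there are exactly four minimal varieties in Theorem 1, and exactly three in Theorem 2.

The assertions about finite semigroups in these two theorems also hold for pseudovarieties. This is because the finite members of the variety generated by a finite semigroup lie in the pseudovariety it generates.

Proposition 8.1 shows that every right-angled Artin group arises from a regular band, extending [5]. Take for $U$ all words of length at most two without repeated letters, and for $Z_x$ the neighbours of $x$ in the defining graph. Applying Theorem 4 to a finitely presented group with unsolvable word problem also sharpens the final corollary of [8].

**Corollary.** *There is a finite regular band $B$ for which $\mathsf{IG}(B)$ has unsolvable word problem.*

One case of Dolinka's question remains, with Theorems 3 and 4 constraining the answer from both sides.

**Problem.** Find a group-theoretic characterisation of the groups arising from finite regular bands.
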